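# STATIONARITY OF BROWN–RESNICK FIELDS BY EUCLIDEAN CONGRUENCE

Claude

*Autonomous unpublished manuscript*

Let $W$ be a zero-mean Gaussian process on $\mathbb R^d$ with stationary increments. Kabluchko, Schlather and de Haan proved that the Brown–Resnick process built from $W$ is stationary and max-stable, that its margins are standard Gumbel, and that its law is determined by the variogram of $W$. We prove this by completing a square. Each finite-dimensional distribution is expressed through the volume under finitely many weighted normal densities. The variogram prescribes the distances between their centers, and the volume is unchanged by isometries. The same step gives the translation invariance of the underlying Poisson family of functions.

**1. Introduction.** A process $\{\eta(t),t\in\mathbb R^d\}$ is *max-stable* if, for every $m\in\mathbb N$, the pointwise maximum of $m$ independent copies of $\eta$ is distributed as $\eta+\log m$. Brown and Resnick [1] constructed a stationary example from Brownian motions with drift. Kabluchko, Schlather and de Haan [11] extended the construction to all Gaussian processes with stationary increments.

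To state their result, let $\{W(t),t\in\mathbb R^d\}$ be such a process, with mean zero. Its variance $\sigma^2$ and its *variogram* $\gamma$ are given by
$$\sigma^2(t)=\mathbb EW(t)^2,\qquad \gamma(t-s)=\mathbb E(W(t)-W(s))^2 .$$
We assume neither continuity, nor nondegeneracy, nor $W(0)=0$. Let $U_1>U_2>\cdots$ be the points of a Poisson process on $\mathbb R$ with intensity $e^{-u}\,du$. Take independent copies $W_1,W_2,\ldots$ of $W$, independent also of these points, and put
$$V_i(t)=U_i+W_i(t)-\sigma^2(t)/2,\qquad \eta(t)=\bigvee_{i=1}^\infty V_i(t). \tag{1}$$
The following is the main theorem of [11] (Theorem 2 there).

THEOREM 1. *The process $\eta$ is max-stable and stationary, and $\mathbb P[\eta(t)\le y]=\exp(-e^{-y})$ for all $t$ and $y$. Two processes $W$ with the same variogram lead to the same law of $\eta$.*

In [11], the invariance is also established for the whole family of functions $V_i$.

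THEOREM 2. *The law of the point process $\sum_i\delta_{V_i}$ is determined by $\gamma$. For every $h\in\mathbb R^d$, it coincides with the law of $\sum_i\delta_{V_i(\cdot+h)}$.*

The original proof rests on a general stationarity criterion and on the uniqueness theorem for Laplace transforms. A second proof in [11], valid when $W(0)=0$, goes through a limit theorem for Gaussian maxima. Dieker and Mikosch [2] found a shorter route by exponential tilting, building on [3, 9]. The shortest version we know is in the introduction of Hashorva [7], and tilting is still the method in the recent paper [8]. In that argument, one selects a site $h$ and reweights the law of $W$ by $e^{W(h)-\sigma^2(h)/2}$. A Gaussian tilting lemma identifies the new law. One then subtracts the value at $h$, rewrites the resulting drift in terms of $\gamma$, and observes that the process so pinned at $h$ has a law determined by $\gamma$.

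The proof below needs no distinguished site, no tilting lemma and no auxiliary process. We represent $W(t_1),\ldots,W(t_n)$ by points $p_1,\ldots,p_n$ of Euclidean space and show that
$$-\log\mathbb P[\eta(t_1)\le y_1,\ldots,\eta(t_n)\le y_n]=\int_{\mathbb R^n}\max_{j}\,e^{-y_j}\varphi(x-p_j)\,dx, \tag{2}$$
where $\varphi(x)=(2\pi)^{-n/2}e^{-\|x\|^2/2}$. The variances are the squared distances of the $p_j$ from the origin, and the origin plays no role in this integral. All assertions of Theorem 1 can be read off from (2).

The ingredients are not new. The right-hand side of (2) is the exponent function of Smith's storm process [15] at the points $p_j$. That process is known to be the Brown–Resnick process of a random *linear* function; see [5] for its two equivalent forms. The representation of a variogram by squared Euclidean distances goes back to Schoenberg [14]. For $y_1=\cdots=y_n=0$, the integral in (2) is a Wills functional. Its Gaussian form appears in Vitale [16], and the fact that it depends on distances only is used by Mourtada [13] and by Dospolova, Germanskov and Zaporozhets [4]. What we add is the observation that, in this way, the general Brown–Resnick process reduces to Smith's, one finite set of sites at a time. We have not seen Theorems 1 and 2 proved like this.

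Theorem 1 is proved in Section 2 and Theorem 2 in Section 3. Section 4 contains some by-products. The results of [11] on mixed moving maxima and domains of attraction are not treated here.

REMARK 3. We use only the following textbook facts on Poisson processes (see Chapters 3 and 5 of [12]). A Poisson process with $\sigma$-finite intensity $\nu$ has a law determined by $\nu$, and it misses a set $A$ with probability $e^{-\nu(A)}$. Attaching independent marks of law $Q$ to its points gives a Poisson process with intensity $\nu\otimes Q$. Its image under a measurable map is a Poisson process whose intensity is the image of $\nu$.

**2. Finite-dimensional distributions as volumes.** We first recall that a finite configuration is determined, up to congruence, by its distances.

LEMMA 4. *Let $p_1,\ldots,p_n$ and $q_1,\ldots,q_n$ be points of $\mathbb R^m$ with $\|p_j-p_k\|=\|q_j-q_k\|$ for all $j,k$. Then some isometry $g$ of $\mathbb R^m$ satisfies $g(p_j)=q_j$ for all $j$.*

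PROOF. Let $k$ be the first index with $p_k\ne q_k$. The points $p_j=q_j$, $j<k$, are equidistant from $p_k$ and $q_k$. The reflection exchanging $p_k$ and $q_k$ therefore fixes them. Apply this reflection to $p_1,\ldots,p_n$ and repeat. □

Fix $t_1,\ldots,t_n\in\mathbb R^d$. Write the covariance matrix of $(W(t_j))_{j=1}^n$ as $PP^{\mathsf T}$ with an $n\times n$ matrix $P$, possibly singular, and let $p_1,\ldots,p_n\in\mathbb R^n$ be the rows of $P$. Then
$$\|p_j\|^2=\sigma^2(t_j),\qquad \|p_j-p_k\|^2=\gamma(t_j-t_k). \tag{3}$$
If $Z$ is standard normal in $\mathbb R^n$, then $PZ$ has the law of $(W(t_j))_{j=1}^n$. As far as distributions at these sites are concerned, we may thus assume that
$$V_i(t_j)=U_i+\langle p_j,Z_i\rangle-\|p_j\|^2/2, \tag{4}$$
where the $Z_i$ are independent copies of $Z$, independent of the $U_i$. The pairs $(Z_i,U_i)$ form a Poisson process with intensity $\varphi(x)e^{-u}\,dx\,du$.

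PROOF OF THEOREM 1. By (4), the event in (2) occurs exactly when no pair $(Z_i,U_i)$ lies in the set
$$\Big\{(x,u):\ u>\min_j\big(y_j-\langle p_j,x\rangle+\|p_j\|^2/2\big)\Big\}.$$
So the left-hand side of (2) is the intensity of this set. Integrating over $u$ and completing the square, we find that it equals
$$\int_{\mathbb R^n}\max_j\, e^{-y_j+\langle p_j,x\rangle-\|p_j\|^2/2}\,\varphi(x)\,dx=\int_{\mathbb R^n}\max_j\,e^{-y_j}\varphi(x-p_j)\,dx .$$
This proves (2).

For $n=1$, the integral is $e^{-y_1}$, so the margins are standard Gumbel. Subtracting $\log m$ from every $y_j$ multiplies the integral by $m$, and hence raises the distribution function to the power $m$. This is max-stability.

Finally, an isometry $g$ preserves Lebesgue measure and satisfies $\varphi(g(x)-g(p_j))=\varphi(x-p_j)$. The integral is therefore unchanged when each $p_j$ is replaced by $g(p_j)$. By Lemma 4 and (3), the law of $(\eta(t_j))_{j=1}^n$ depends only on the numbers $\gamma(t_j-t_k)$. These numbers are the same for all $W$ with variogram $\gamma$, and they are the same for the sites $t_1+h,\ldots,t_n+h$. □

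**3. Invariance of the family of functions.** As in [11], the law of $\sum_i\delta_{V_i}$ is taken on the $\sigma$-algebra generated by the numbers of points in finite-dimensional cylinder sets. Finitely many cylinder sets can always be written over one common list of sites $t_1,\ldots,t_n$. The law is thus determined by the laws of the point processes
$$\Theta_{t_1,\ldots,t_n}=\sum_{i=1}^\infty\delta_{(V_i(t_1),\ldots,V_i(t_n))}\qquad\text{on }\mathbb R^n .$$

PROOF OF THEOREM 2. Completing the square in (4) gives
$$V_i(t_j)=Y_i-\tfrac12\|Z_i-p_j\|^2,\qquad\text{where } Y_i=U_i+\tfrac12\|Z_i\|^2 . \tag{5}$$
The substitution $y=u+\|x\|^2/2$ shows that the pairs $(Z_i,Y_i)$ form a Poisson process with intensity
$$(2\pi)^{-n/2}e^{-y}\,dx\,dy .$$
Hence, for every isometry $g$ of $\mathbb R^n$, the pairs $(g^{-1}(Z_i),Y_i)$ form a Poisson process with the same intensity. Since $\|Z_i-g(p_j)\|=\|g^{-1}(Z_i)-p_j\|$, replacing each $p_j$ by $g(p_j)$ in (5) does not change the law of $\Theta_{t_1,\ldots,t_n}$. By Lemma 4 and (3), this law depends only on the numbers $\gamma(t_j-t_k)$. Both assertions follow. □

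**4. Extensions and remarks.** Formula (5) shows the geometry behind the two theorems. At the sites $t_j$, the functions $V_i$ are the values at the points $p_j$ of a family of paraboloids whose law is invariant under all isometries. Such Poisson families of paraboloids also underlie the Gaussian tessellations of [6]. The space containing the $p_j$ depends on the chosen sites, so (5) is not a moving maxima representation on $\mathbb R^d$.

REMARK 5. Stationarity of the increments served only to write $\|p_j-p_k\|^2$ as a function of $t_j-t_k$. For a zero-mean Gaussian process on an arbitrary index set, the same proofs show that the laws of $\eta$ and $\sum_i\delta_{V_i}$ depend only on the kernel $\mathbb E(W(s)-W(t))^2$. This extension is due to Kabluchko [10].

REMARK 6. The tilting argument corresponds to one particular isometry, the translation by $-p_1$. The points $p_j-p_1$ represent the increments $W(t_j)-W(t_1)$, so the invariance of (2) under this translation reads
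$$\mathbb E\max_j e^{W(t_j)-\sigma^2(t_j)/2-y_j}=\mathbb E\max_j e^{W(t_j)-W(t_1)-\gamma(t_j-t_1)/2-y_j}.$$
This is the identity which [2, 7] derive from the tilting lemma.

REMARK 7. The integral in (2) can be computed from any configuration with the distances (3), in any dimension. Indeed, appending zero coordinates to the points does not change it, because the additional Gaussian factors integrate to $1$, and then Lemma 4 applies.

For two sites with $a=\sqrt{\gamma(t_1-t_2)}>0$, we may take the points $0$ and $a$ of the real line. The curves $e^{-y_1}\varphi(x)$ and $e^{-y_2}\varphi(x-a)$ cross only at $x=a/2+(y_2-y_1)/a$. Integrating on each side of this point yields
$$-\log\mathbb P[\eta(t_1)\le y_1,\eta(t_2)\le y_2]=e^{-y_1}\Phi\Big(\frac a2+\frac{y_2-y_1}{a}\Big)+e^{-y_2}\Phi\Big(\frac a2+\frac{y_1-y_2}{a}\Big),$$
with $\Phi$ the standard normal distribution function. This is the Hüsler–Reiss formula, which is obtained in Remark 24 of [11] from a limit theorem.
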